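\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem*{teoa}{Theorem A}
\newtheorem*{teob}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[lm]{Definition}
\newtheorem{oss}[lm]{Remark}

\numberwithin{equation}{section}

\title[Isolation without linearization]{Isolation without linearization\\ for the sublinear Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Brasco, De Philippis and Franzina: the positive least energy solution of the sublinear Lane-Emden equation is isolated, and so is the first $q-$eigenvalue of the Dirichlet-Laplacian. We write a nearby solution as the difference of two non-negative superharmonic functions, and we show by Hardy's inequality that the second one vanishes. The argument covers $C^1$ sets for all $1<q<2$, and Lipschitz sets for the whole range of exponents of the original result.
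\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Throughout the paper $N\ge 2$, $1<q<2$ and $\Omega\subset\mathbb{R}^N$ is open and bounded. We write $\mathcal{D}^{1,2}_0(\Omega)$ for the closure of $C^\infty_0(\Omega)$ in $W^{1,2}(\Omega)$. By a {\it solution} we always mean a weak solution belonging to this space.

A real number $\lambda$ is a {\it $q-$eigenvalue} of the Dirichlet-Laplacian if the equation
\begin{equation}
\label{eigen}
-\Delta u=\lambda\,\|u\|_{L^q(\Omega)}^{2-q}\,|u|^{q-2}\,u,\qquad \text{ in }\Omega,
\end{equation}
has a non-trivial solution. These numbers form the set $\mathrm{Spec}(\Omega;q)$, whose least element is
\[
\lambda_1(\Omega;q)=\min_{\varphi\in\mathcal{D}^{1,2}_0(\Omega)\setminus\{0\}}\frac{\|\nabla\varphi\|^2_{L^2(\Omega)}}{\|\varphi\|^2_{L^q(\Omega)}}>0.
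\]
In contrast with the linear case, other $q-$eigenvalues may accumulate at $\lambda_1(\Omega;q)$. An example with infinitely many connected components is given in \cite[Theorem 3.2]{BF}.

\subsection{The Lane-Emden equation}
Under the normalization $\|u\|_{L^q(\Omega)}^{q-2}=\lambda$, equation \eqref{eigen} becomes
\begin{equation}
\label{LE}
-\Delta u=|u|^{q-2}\,u,\qquad \text{ in }\Omega.
\end{equation}
This is the Euler-Lagrange equation of
\[
\mathfrak{F}_q(\varphi)=\frac{1}{2}\,\int_\Omega|\nabla\varphi|^2\,dx-\frac{1}{q}\,\int_\Omega|\varphi|^q\,dx,\qquad \varphi\in\mathcal{D}^{1,2}_0(\Omega).
\]
The functional has exactly one positive minimizer $w_{\Omega,q}$, called the {\it positive least energy solution}. No other solution of \eqref{LE} is positive everywhere in $\Omega$ (see Section \ref{sec:3}). Thus, in order to isolate $w_{\Omega,q}$, it is enough to prove that nearby solutions are positive.

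\subsection{Main results}
The following two theorems are due to Brasco, De Philippis and Franzina \cite{BDF}. Our contribution is a simpler proof.

\begin{teoa}
If $\Omega$ is of class $C^1$ and $1<q<2$, there exists $\delta>0$ such that the only solution $u$ of \eqref{LE} with $\|u-w_{\Omega,q}\|_{L^1(\Omega)}<\delta$ is $u=w_{\Omega,q}$.
\end{teoa}

\begin{teob}
Under the same assumptions, $\lambda_1(\Omega;q)$ is an isolated point of $\mathrm{Spec}(\Omega;q)$.
\end{teob}

\begin{oss}
In \cite[Theorems 6.1 \& 6.3]{BDF} both statements are extended to Lipschitz sets for $q_\Omega<q<2$, where the exponent $q_\Omega$ depends on the narrowest corners of $\Omega$. We prove them directly in this generality, with the same $q_\Omega$, see Theorems \ref{teo:A} and \ref{teo:B}. The set $\Omega$ need not be connected.
\end{oss}

\subsection{Some comments on earlier proofs}
On a $C^{1,1}$ set, one can combine $C^1$ estimates up to the boundary with Hopf's lemma, see for example \cite[Section 4]{BMPTW}. Both tools may fail on $C^1$ sets.

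The proof in \cite{BDF}, which is the only one we know of in that generality, is by linearization. Given solutions converging to $w_{\Omega,q}$, one normalizes their differences with $w_{\Omega,q}$ and passes to the limit. The outcome contradicts the non-degeneracy of the singular operator $-\Delta-(q-1)\,w_{\Omega,q}^{q-2}$. The limit is justified by a universal $L^\infty$ bound, interior regularity, a pointwise bound on difference quotients of the nonlinearity and the compactness of the embedding of $\mathcal{D}^{1,2}_0(\Omega)$ in $L^2(\Omega;w_{\Omega,q}^{q-2})$. This compactness is in turn derived from Green function estimates and Hardy's inequality. For the fractional Laplacian, analogous results are obtained in \cite{FL} and, by a comparison method, in \cite{AT}.

\subsection{Strategy of the proof and plan of the paper}
We do not linearize. Given a solution $u$, we write $u=h-z$, where $h$ and $z$ are the potentials of $u_+^{q-1}$ and $u_-^{q-1}$. On the set $\{u<0\}$, the function $z$ is larger than both $u_-$ and $h$. This gives at once
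\[
\int_\Omega|\nabla z|^2\,dx=\int_{\{u<0\}}u_-^{q-1}\,z\,dx\le\int_{\{u<0\}}\frac{z^2}{h^{2-q}}\,dx,
\]
which is the key point. Unlike $u$, the function $h$ is superharmonic, so a barrier bounds it from below by a power of the distance from the boundary. If $u$ is close to $w_{\Omega,q}$, the set $\{u<0\}$ has small measure, and Hardy's inequality makes the right-hand side at most half of the left-hand side. Hence $z=0$ and $u$ is positive.

From \cite{BDF} we keep the idea of matching such a lower bound with Hardy's inequality through H\"older's inequality. The conclusion that a sign-changing solution must be negative on a set of definite measure is in the spirit of Anane's proof \cite{An} for the first eigenvalue of the $p-$Laplacian.

Section \ref{sec:2} contains the barrier argument and Section \ref{sec:3} the uniqueness of the positive solution. Both are classical, and we include their proofs. The theorems are proved in Section \ref{sec:4}.

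\section{Lipschitz sets}
\label{sec:2}

We set $d_\Omega(x)=\mathrm{dist}(x,\partial\Omega)$ and $\Omega_r=\{x\in\Omega\,:\,d_\Omega(x)>r\}$. A non-negative weak supersolution of Laplace's equation is identified with its lower semicontinuous, superharmonic representative. On each connected component, such a function is either zero or locally bounded away from zero.

The set $\Omega$ is {\it Lipschitz} (respectively, {\it of class $C^1$}) if near each boundary point it coincides, in suitable orthonormal coordinates, with the region above the graph of a Lipschitz (respectively, $C^1$) function. On a Lipschitz set we have {\it Hardy's inequality}
\begin{equation}
\label{hardy}
\int_\Omega\frac{\varphi^2}{d_\Omega^2}\,dx\le C_\Omega\,\int_\Omega|\nabla\varphi|^2\,dx,\qquad \text{ for every }\varphi\in\mathcal{D}^{1,2}_0(\Omega),
\end{equation}
see \cite[Th\'eor\`eme 1.6]{Ne}. It follows from the one-dimensional inequality by a partition of unity, and it is the only result beyond textbook material that we use without proof.

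For $0\le\beta<1$ and $0<R\le+\infty$, we consider the cone
\[
\Gamma(\beta,R)=\{y\in\mathbb{R}^N\,:\,|y|<R,\ y_1>\beta\,|y|\}.
\]
Let $\psi$ be the first Dirichlet eigenfunction of the spherical cap $\{\omega\in\mathbb{S}^{N-1}:\omega_1>\beta\}$, positive and with maximum $1$. We write the corresponding eigenvalue as $\alpha\,(N-2+\alpha)$, with $\alpha=\alpha(\beta)>0$. Then
\[
H_\beta(y)=|y|^{\alpha(\beta)}\,\psi\left(\frac{y}{|y|}\right)
\]
is positive and harmonic in $\Gamma(\beta,+\infty)$, and vanishes continuously on the boundary of this cone. The function $\beta\mapsto\alpha(\beta)$ is continuous and increasing, with $\alpha(0)=1$.

\begin{defi}[see \cite{BDF}]
A number $\beta\in(0,1)$ is {\it admissible} for $\Omega$ if there is $R>0$ with the following property: each $x\in\overline\Omega$ with $d_\Omega(x)\le R$ is the vertex of a congruent copy of $\Gamma(\beta,R)$ contained in $\Omega$. We call $\beta_\Omega$ the infimum of the admissible numbers, and we set
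\[
\alpha_\Omega=\alpha(\beta_\Omega),\qquad q_\Omega=\max\left\{2-\frac{2}{\alpha_\Omega},\,1\right\}.
\]
\end{defi}

If the boundary is described by $L-$Lipschitz graphs, every $\beta\in(L/\sqrt{1+L^2},1)$ is admissible. Thus $\beta_\Omega<1$ for a Lipschitz set. For a $C^1$ set we can take $L$ arbitrarily small, so that $\beta_\Omega=0$ and $q_\Omega=1$.

The next lemma is a Hopf-type estimate. For the use of homogeneous barriers in cones, see for example \cite{Mi}.

\begin{lm}
\label{lm:barrier}
Let $\Omega$ be Lipschitz, let $\beta_\Omega<\beta<1$ and $\alpha=\alpha(\beta)$. There exist $r,c>0$ such that, for every $m>0$ and every superharmonic function $h\ge0$ in $\Omega$,
\[
h\ge m\ \text{ in }\Omega_r\qquad\Longrightarrow\qquad h\ge c\,m\,d_\Omega^\alpha\ \text{ in }\Omega.
\]
\end{lm}

\begin{proof}
We take an admissible $\beta_0<\beta$ and call $2\,R$ the corresponding radius. The compact set $K=\{y:|y|=R,\ y_1\ge\beta\,|y|\}$ lies in the open cone $\Gamma(\beta_0,2\,R)$. We fix $0<r<R$ smaller than the distance between $K$ and the complement of this cone.

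In $\Omega_r$ the conclusion holds with $c=(\mathrm{diam}\,\Omega)^{-\alpha}$. Let now $x\in\Omega$ be such that $\varrho:=d_\Omega(x)\le r$. We choose coordinates in which $x=0$ and $\Gamma(\beta_0,2\,R)\subset\Omega$. Then the closure of $\Gamma(\beta,R)$ is contained in $\Omega$, and $K\subset\Omega_r$. The inequality
\[
h\ge m\,R^{-\alpha}\,H_\beta
\]
holds on $K$, where $h\ge m$, and on the rest of $\partial\Gamma(\beta,R)$, where $H_\beta=0$. By the minimum principle, it holds in $\Gamma(\beta,R)$. The mean value inequality on the ball $B_\varrho(0)\subset\Omega$ and the homogeneity of $H_\beta$ now give
\[
h(x)\ge\frac{m\,R^{-\alpha}}{|B_\varrho|}\,\int_{\Gamma(\beta,\varrho)}H_\beta\,dy=\left(\frac{R^{-\alpha}}{|B_1|}\,\int_{\Gamma(\beta,1)}H_\beta\,dy\right)m\,\varrho^\alpha.\qedhere
\]
\end{proof}

\section{Least energy solutions}
\label{sec:3}

In this section $\Omega$ is any open bounded set. The uniqueness argument is that of Brezis and Oswald \cite{BO}, see also \cite[Lemma 2.2]{BFR}.

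\begin{lm}
\label{lm:unique}
Equation \eqref{LE} has exactly one solution $w_{\Omega,q}$ which is positive everywhere in $\Omega$. This function minimizes $\mathfrak{F}_q$, and every minimizer has the form $\sigma\,w_{\Omega,q}$, with $\sigma:\Omega\to\{-1,1\}$ locally constant.
\end{lm}

\begin{proof}
Let $u,v$ be positive solutions. For $\varphi\in C^\infty_0(\Omega)$, we test the equation for $u$ with $\varphi^2/u$ and get
\[
\int_\Omega u^{q-2}\,\varphi^2\,dx=\int_\Omega\left(|\nabla\varphi|^2-\left|\nabla\varphi-\frac{\varphi}{u}\,\nabla u\right|^2\right)dx\le\int_\Omega|\nabla\varphi|^2\,dx.
\]
Letting $\varphi\to v$, by Fatou's lemma we have $\int_\Omega u^{q-2}\,v^2\,dx\le\int_\Omega|\nabla v|^2\,dx=\int_\Omega v^q\,dx$. We exchange $u$ and $v$ and add the two inequalities, to obtain
\[
\int_\Omega(u^{q-2}-v^{q-2})\,(v^2-u^2)\,dx\le0.
\]
The integrand is positive where $u\ne v$, hence $u=v$.

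Minimizers of $\mathfrak{F}_q$ exist by the Direct Method. If $u$ is one of them, so is $|u|$, and both solve \eqref{LE}. Since $q<2$, the superharmonic function $|u|$ cannot vanish on a whole component: adding a small bump there would lower the energy. Thus $|u|$ is the positive solution. Finally, $|u|+u$ is non-negative and superharmonic, so on each component it is either zero or positive. Accordingly, $u=-|u|$ or $u=|u|$ there.
\end{proof}

\section{Proofs of the main results}
\label{sec:4}

Since $q_\Omega=1$ for $C^1$ sets, the next two results contain Theorems A and B.

\begin{teo}
\label{teo:A}
Let $\Omega\subset\mathbb{R}^N$ be an open bounded Lipschitz set and let $q_\Omega<q<2$. There exists $\delta>0$ such that the only solution $u$ of \eqref{LE} with $\|u-w_{\Omega,q}\|_{L^1(\Omega)}<\delta$ is $u=w_{\Omega,q}$.
\end{teo}

\begin{proof}
We write $w=w_{\Omega,q}$. As $(2-q)\,\alpha_\Omega<2$, we can fix $\beta\in(\beta_\Omega,1)$ such that $\alpha=\alpha(\beta)$ satisfies
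\[
s:=(2-q)\,\alpha<2.
\]
Let $r,c$ be given by Lemma \ref{lm:barrier} and let $m>0$ be such that $w\ge2\,m$ in $\Omega_{r/2}$. We take $0<\delta\le m\,|B_{r/2}|$ and a solution $u$ with $\|u-w\|_{L^1(\Omega)}<\delta$. The constants below do not depend on $u$ or $\delta$.

We set $u_\pm=\max\{\pm u,0\}$. Since $u_\pm^{q-1}\in L^2(\Omega)$, we can define $h,z\in\mathcal{D}^{1,2}_0(\Omega)$ by
\[
-\Delta h=u_+^{q-1},\qquad -\Delta z=u_-^{q-1}.
\]
Both functions are non-negative and superharmonic, and $u=h-z$ by \eqref{LE}.
\vskip.2cm\noindent
{\bf Step 1: $h$ is bounded from below.} For $x\in\Omega_r$, the ball $B=B_{r/2}(x)$ is contained in $\Omega_{r/2}$. By the mean value inequality and the fact that $h\ge u$,
\[
h(x)\ge\frac{1}{|B|}\,\int_B u\,dy\ge\frac{1}{|B|}\,\int_B w\,dy-\frac{\delta}{|B|}\ge m.
\]
Thus Lemma \ref{lm:barrier} yields
\begin{equation}
\label{below}
h\ge c\,m\,d_\Omega^\alpha,\qquad \text{ in }\Omega.
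\end{equation}
{\bf Step 2: $z$ vanishes.} On the set $E=\{u<0\}$ we have $u_-\le z$ and $h<z$. We test the equation for $z$ with $z$ itself. By these two inequalities and \eqref{below},
\begin{equation}
\label{key}
\int_\Omega|\nabla z|^2\,dx=\int_E u_-^{q-1}\,z\,dx\le\int_E z^q\,dx\le\int_E\frac{z^2}{h^{2-q}}\,dx\le(c\,m)^{q-2}\,\int_E\frac{z^2}{d_\Omega^s}\,dx.
\end{equation}
Let $p=2\,N/(N-1)$ and $\vartheta=(2-s)/(2\,N)>0$, so that $s/2+(2-s)/p+\vartheta=1$. By H\"older's inequality, followed by \eqref{hardy} and Sobolev's inequality,
\begin{equation}
\label{holder}
\int_E\frac{z^2}{d_\Omega^s}\,dx\le\left\|\frac{z}{d_\Omega}\right\|_{L^2(\Omega)}^s\,\|z\|_{L^p(\Omega)}^{2-s}\,|E|^\vartheta\le C\,|E|^\vartheta\,\int_\Omega|\nabla z|^2\,dx.
\end{equation}
Moreover, $|u-w|>w$ on $E$, so that Chebyshev's inequality gives
\[
|E|\le\big|\{w\le\sqrt\delta\}\big|+\sqrt\delta.
\]
Since $w>0$, the right-hand side tends to $0$ with $\delta$. We can therefore fix $\delta$ so small that $(c\,m)^{q-2}\,C\,|E|^\vartheta\le1/2$. Then \eqref{key} and \eqref{holder} imply $z=0$.

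Hence $u=h$ is positive in $\Omega$, and $u=w$ by Lemma \ref{lm:unique}.
\end{proof}

\begin{teo}
\label{teo:B}
Under the assumptions of Theorem \ref{teo:A}, $\lambda_1(\Omega;q)$ is an isolated point of $\mathrm{Spec}(\Omega;q)$.
\end{teo}

\begin{proof}
Suppose that some $q-$eigenvalues $\lambda_n>\lambda_1(\Omega;q)$ converge to $\lambda_1(\Omega;q)$. We take corresponding solutions $u_n$ of \eqref{LE}, with $\|u_n\|_{L^q(\Omega)}^{q-2}=\lambda_n$. Testing the equation with $u_n$, we find
\[
\int_\Omega|\nabla u_n|^2\,dx=\lambda_n^\frac{q}{q-2}\qquad\text{ and }\qquad\mathfrak{F}_q(u_n)=\left(\frac{1}{2}-\frac{1}{q}\right)\lambda_n^\frac{q}{q-2}.
\]
On the other hand, minimizing $\mathfrak{F}_q(t\,\varphi)$ first in $t$ and then in $\varphi$, we get
\[
\min\mathfrak{F}_q=\left(\frac{1}{2}-\frac{1}{q}\right)\lambda_1(\Omega;q)^\frac{q}{q-2}.
\]
Thus $\{u_n\}$ is a bounded minimizing sequence. Up to a subsequence, it converges in $L^q(\Omega)$ to a minimizer, which equals $\sigma\,w_{\Omega,q}$ by Lemma \ref{lm:unique}. As $\sigma=\pm1$ is locally constant, the functions $\sigma\,u_n$ still solve \eqref{LE}, and they converge to $w_{\Omega,q}$ in $L^1(\Omega)$. By Theorem \ref{teo:A}, they coincide with $w_{\Omega,q}$ for large $n$. Then $\lambda_n$ is eventually constant, a contradiction.
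\end{proof}

\begin{oss}
We conclude with two comments on the assumptions:
\begin{enumerate}
\item if $\beta_\Omega<1/\sqrt N$, and in particular for $C^1$ sets, the barrier is explicit. One can take $\beta=1/\sqrt N$, for which
\[
H_\beta(y)=\frac{N\,y_1^2-|y|^2}{N-1},\qquad\alpha=2,\qquad s=2\,(2-q)<2.
\]
Thus Theorems A and B require no information on the eigenfunctions of spherical caps;
\vskip.2cm
\item the Lipschitz regularity has been used only through \eqref{hardy} and the condition $\beta_\Omega<1$. Theorems \ref{teo:A} and \ref{teo:B} therefore hold for every open bounded set with these two properties.
\end{enumerate}
\end{oss}

\end{document}
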